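\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Comment on the velocity law of non-reciprocal sine-Gordon solitons:\\ first correction and range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In Ref.~\cite{Veenstra}, the motion of a non-reciprocally driven sine-Gordon (SG) soliton is reduced to a first-order equation for its velocity. Ref.~\cite{DeSantis} recovers that equation by the energy method of Ref.~\cite{McLaughlin}. Both arguments are of leading order and give no error estimate. Exact waves of constant velocity, with numerically computed stability spectra, were later reported in Ref.~\cite{Sun}. For other perturbations of the SG equation, of size $\epsilon$, the adiabatic approximation was justified in Ref.~\cite{Stuart}, with error $O(\epsilon)$ for times $O(1/\epsilon)$. Higher accuracy was reached in Ref.~\cite{Mashkin}, for slow solitons under a static localized force and over finite times. Convergence to the final front in reciprocal damped wave equations was proved in Ref.~\cite{Gallay}.

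Here we find the first correction to the velocity law and prove that, when damping exceeds non-reciprocity, the corrected law holds for all times, with error $O(\epsilon^3)$ for suitably prepared data. We also prove that in the opposite regime the one-soliton description fails, after a time of order $\epsilon^{-1}\ln(1/\epsilon)$. The model is
\begin{equation}
\label{eq:sg}
\phi_{tt}-\phi_{xx}+\sin\phi=-\eta\phi_x-\Gamma\phi_t-f ,\qquad x\in\mathbb R,
\end{equation}
where $\eta$ is the non-reciprocity, $\Gamma\ge0$ the damping, and $f$ a small constant force. We treat kinks, which rise from $-\arcsin f$ to $2\pi-\arcsin f$. Antikinks follow from $(\phi,f)\to(-\phi,-f)$. The law of Refs.~\cite{Veenstra,DeSantis} is
\begin{equation}
\label{eq:old}
\dot v=(1-v^2)\Big(\eta-\Gamma v+\frac{\pi f}{4}\sqrt{1-v^2}\Big).
\end{equation}
Since the nonlinearity is Lipschitz, Eq.~\eqref{eq:sg} is globally well posed for $H^1\times L^2$ perturbations of a kink. We compute with smooth data, and the integrated identities extend to this class by approximation.

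We first fix the reference profile $K$. It is the classical saddle connection of the forced pendulum $K''+\nu K'=\sin K+f$~\cite{Tricomi}. Near $\nu=f=0$, the splitting of the separatrices is proportional to $2\pi f-8\nu$ to first order. The stable manifold and implicit function theorems therefore give a smooth $\nu(f)$, and a function $s(\phi)$ smooth in $\phi\in[-1,2\pi+1]$ and in $f$, such that
\begin{equation}
\label{eq:s}
K'=s(K),\qquad s\,(s'+\nu)=\sin\phi+f .
\end{equation}
For $f=0$ we have $\nu=0$ and $s=2\sin(\phi/2)$ for all real $\phi$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dy)$. We put $p=yK'(y)$, centre $K$ so that $\langle p,K'\rangle=0$, and define $M=\|K'\|^2$ and $I=\|p\|^2$. Integration of Eq.~\eqref{eq:s} gives $\nu M=2\pi f$, and $M$ is even in $f$ by reflection. Hence $M=8+O(f^2)$, $\nu=\pi f/4+O(f^3)$, and $I/M=\pi^2/12+O(f)$.

Beyond leading order, the velocity of a deformed soliton needs a definition. We use the field momentum,
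\begin{equation}
\label{eq:P}
P=-\int dx\,\phi_t\phi_x=M\sinh\theta,\qquad v=\tanh\theta,\quad \gamma=\cosh\theta,\quad \sigma=\sinh\theta .
\end{equation}
Let $y=\gamma(x-X)$, with a centre $X(t)$ to be chosen below. We measure the deformation by the defects in the boosted Bogomolny equations~\cite{Bogomolny},
\begin{equation}
\label{eq:u}
u=(a,b),\qquad a=\phi_t+v\phi_x,\qquad b=\phi_y-s(\phi),
\end{equation}
and we set $B=\langle b,\phi_y\rangle$. Then $\|\phi_y\|^2=M+B$ and $P=\sigma(M+B)-\langle a,\phi_y\rangle$, so that
\begin{equation}
\label{eq:constraint}
\langle a,\phi_y\rangle=\sigma B .
\end{equation}
The momentum balance $\dot P=2\pi f+\eta\int dx\,\phi_x^2-\Gamma P$, familiar for $\eta=0$~\cite{Olsen}, takes the exact form
\begin{equation}
\label{eq:exact}
\dot\theta=G+\beta,\qquad G=\eta-\Gamma v+\nu\sqrt{1-v^2},\qquad \beta=\eta B/M .
\end{equation}
For $f=0$, let $H=\int dx\,[\frac12\phi_t^2+\frac12\phi_x^2+1-\cos\phi]$ be the energy. Completing squares in $H-vP$ gives
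\begin{equation}
\label{eq:H}
\gamma\,(H-8\gamma)=\tfrac12\|u\|^2 .
\end{equation}
Thus $u$ measures the failure of the relation $H=8\gamma$ assumed in Ref.~\cite{DeSantis}.

The corrected velocity law is
\begin{equation}
\label{eq:new}
\dot v=(1-v^2)\Big[\,G-\frac{\pi^2}{24}\,\eta\,(2-v^2)\,G^2\Big].
\end{equation}
To state its accuracy, let $(\eta,\Gamma,f)$ be $\epsilon$ times a fixed triple, and fix $v_0\in(-1,1)$. Let $\delta$ be the $H^1\times L^2$ distance of the initial data from the dressed soliton
\begin{equation}
\label{eq:dressed}
\phi=K(y)-\tfrac12\gamma v^2G\,y^2K'(y),\qquad \phi_t+v\phi_x=vG\,yK'(y),
\end{equation}
taken at $v=v_0$ and $X=0$. We assume $\delta\le C_1\epsilon$ with $C_1$ fixed. This allows an ordinary SG soliton of velocity $v_0$ plus any disturbance of size $O(\epsilon)$. The soliton $K$ released from rest has $\delta=0$. Let $v_c(t)$ solve Eq.~\eqref{eq:new} with $v_c(0)=v(0)$. We prove three statements, in which $C$ and $\tau$ are positive constants independent of $\epsilon$, $\delta$ and $t$.

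(i) \emph{If $\Delta=\Gamma-|\eta|>0$ and $\epsilon$ is small enough, there is a centre $X(t)$ such that, for all $t\ge0$,}
\begin{align}
|v-v_c|&\le C\epsilon\,(\delta+\epsilon^2)\,e^{-\Delta t/4},\label{eq:err1}\\
\|\phi-K(y)\|_{H^1}+\|\phi_t+v\phi_x\|+\epsilon^{-1}|\dot X-v|&\le C\epsilon\,e^{-\Delta t/4}.\label{eq:err2}
\end{align}

(ii) \emph{For any ratio of $\eta$ to $\Gamma$ and small enough $\epsilon$, the same bounds hold for $0\le t\le\tau\epsilon^{-1}\ln(1/\epsilon)$, with $e^{C\epsilon t}$ in place of $e^{-\Delta t/4}$.}

(iii) \emph{Let $f=0$ and $\kappa=|\eta|-\Gamma>0$, with no smallness assumed. Every finite-energy solution joining $0$ to $2\pi$ has $\gamma(H-8\gamma)>\kappa^2/(2\eta^2)$ at some time in $[0,T_*]$, where}
\begin{equation}
\label{eq:T}
T_*=\frac{\ln\Lambda+|\theta(0)|+16}{\kappa},\qquad \Lambda=\frac2\kappa+\pi(|\eta|+\Gamma).
\end{equation}

The proof of (i) and (ii) uses modulation about a corrected profile, as in Refs.~\cite{Stuart,Mashkin}, and the usual cross term in the energy of a damped wave equation~\cite{Haraux}. The variable $b$ is a nonlinear version of the Darboux transform used in kink stability theory~\cite{Kowalczyk}.

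We begin with the exact equation for $u$. Put
\begin{equation*}
D=\partial_t+v\partial_x,\quad \lambda=\gamma(\dot X-v),\quad h=vG,\quad \mu=\Gamma-\eta v,\quad w=\phi-K,\quad c=s'(\phi),\quad c_0=s'(K).
\end{equation*}
We shall repeatedly use
\begin{equation}
\label{eq:rules}
Dy=v\dot\theta y-\lambda,\qquad Dw=a+(\lambda-v\dot\theta y)K',\qquad \frac{d}{dt}\int dy\,\Psi=\int dy\,(D\Psi+v\dot\theta\Psi).
\end{equation}
Differentiating Eq.~\eqref{eq:u}, and using Eqs.~\eqref{eq:sg} and \eqref{eq:s} with $\phi_{yy}=b_y+cb+cs$, we get
\begin{equation*}
Da=2\sigma a_y+b_y+cb+\nu b-\Gamma a+(\dot\theta/\gamma-\gamma G)\phi_y,\qquad Db=a_y-ca-v\dot\theta\phi_y .
\end{equation*}
In terms of the orthogonal vectors $n=(1,-\sigma)$ and $m=(\sigma,1)$, both of length $\gamma$, this is
\begin{equation}
\label{eq:system}
Du=\mathcal L_cu+(\nu b-\Gamma a,0)-hm\phi_y+\frac\beta\gamma n\phi_y,\qquad
\mathcal L_cu=(2\sigma a_y+b_y+cb,\;a_y-ca).
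\end{equation}
The operator $\mathcal L_c$ is skew-symmetric for every $c$, and
\begin{equation}
\label{eq:key}
\mathcal L_c(n\psi)=m(\psi_y-c\psi),\qquad p'-cp=\phi_y-\chi,\qquad \chi=w_y+(c-c_0)p .
\end{equation}
By Eq.~\eqref{eq:constraint}, $\langle n\phi_y,u\rangle=0$ and $\langle m\phi_y,u\rangle=\gamma^2B$. The moment $N=\langle np,u\rangle$ therefore obeys the exact identity
\begin{equation}
\label{eq:N}
\dot N=-\gamma^2B+\langle m\chi,u\rangle+\big\langle v\dot\theta(p+yp')-\lambda p',\,n\cdot u\big\rangle+\big\langle p,(\nu-\gamma\dot\theta)b-\Gamma a\big\rangle+\gamma\beta\langle p,w_y\rangle .
\end{equation}
It shows that $B$, the quantity neglected in the adiabatic law, is a time derivative up to second-order terms.

We now choose $X$ by the condition
\begin{equation}
\label{eq:gauge}
\langle w,K'\rangle+\frac v\gamma N=0 .
\end{equation}
The $X$-derivative of the left side is close to $\gamma M$ while $w$ and $u$ are small, so this defines a $C^1$ function $X(t)$ with $X(0)=O(\epsilon)$. We work on a time interval on which
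\begin{equation}
\label{eq:boot}
\|u\|\le\epsilon^{3/4},\qquad \gamma\le\epsilon^{-\alpha}.
\end{equation}
From now on $C_0$ denotes constants independent of $\gamma$, whereas $O(\cdot)$ may contain a fixed power $\gamma^j$. We take $\alpha>0$ so small that $\gamma^j\epsilon^{1/2}\to0$ for the finitely many powers that occur. Remainders that are functions are measured in $L^2(dy)$.

Any $\psi\in H^1$ is a multiple of $K'$ plus $K'(y)\int_0^y(\psi_y-c_0\psi)/K'$. Moreover, $K'(y)/K'(y')\le C_0e^{-|y-y'|/2}$ for $y'$ between $0$ and $y$. Young's inequality then gives
\begin{equation}
\label{eq:coercive}
\|\psi\|_{H^1}\le C_0\big(\|\psi_y-c_0\psi\|+|\langle\psi,K'\rangle|\big).
\end{equation}
We have $|w_y-c_0w-b|\le C_0w^2$ and $|N|\le C_0\gamma\|u\|$. By continuity in time, $\|w\|_{H^1}\le C_0\|u\|$, and $X$ exists, as long as Eq.~\eqref{eq:boot} holds. Also $|\beta|\le C_0\epsilon\|u\|$ and $|\dot\theta|\le C_0\epsilon$. Equations~\eqref{eq:constraint}, \eqref{eq:rules} and \eqref{eq:N} give
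\begin{equation*}
\frac{d}{dt}\langle w,K'\rangle=\sigma B+M\lambda,\qquad \frac{d}{dt}\Big(\frac v\gamma N\Big)=-\sigma B,
\end{equation*}
both up to $O((\epsilon+\|u\|+|\lambda|)\|u\|)$. The sum of the left sides vanishes, so
\begin{equation}
\label{eq:lambda}
\lambda=O(\epsilon\|u\|+\|u\|^2).
\end{equation}

Next we subtract the deformation caused by the acceleration. Its leading part is
\begin{equation}
\label{eq:u0}
u_0=(a_0,b_0)=hnp,\qquad w_0=-\tfrac12\sigma h\,(y^2+I/M)K' .
\end{equation}
This pair satisfies Eq.~\eqref{eq:gauge} and $w_{0y}-c_0w_0=b_0$. By Eq.~\eqref{eq:key}, $\mathcal L_cu_0-hm\phi_y=-hm\chi$. Here $\chi=b+Fw+O(\|u\|^2)$, with the bounded function $F=c_0+s''(K)p$. The first-order source in Eq.~\eqref{eq:system} thus cancels, and the second-order source is
\begin{equation*}
S=(\nu b_0-\Gamma a_0,0)-hm(b_0+Fw_0)-G\,\partial_\theta(hn)\,p-h^2n\,yp' .
\end{equation*}
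It obeys $\langle S,nK'\rangle=0$, because $m\cdot n=0$ and $\langle p,K'\rangle=\langle yp',K'\rangle=0$. We solve $\mathcal L_{c_0}u_1=-S$, with $S=(S_1,S_2)$ and $u_1=(a_1,b_1)$, by
\begin{equation*}
a_1=-K'\int_0^y\frac{S_2}{K'},\qquad b_1=-\frac1{K'}\int_{-\infty}^yK'\,(S_1+2\sigma a_{1y}).
\end{equation*}
The last integral vanishes at $y=+\infty$, since $2\langle K',a_{1y}\rangle=-\langle K',S_2\rangle$. Hence $u_1$ and its derivatives are, like $S$, bounded by polynomials in $|y|$ times $K'$. Their sizes are $u_1=O(\epsilon|G|)$ and $\partial_\theta u_1=O(\epsilon^2)$.

The remaining deformation is $\hat u=(\hat a,\hat b)=u-u_0-u_1$ and $\hat w=w-w_0$. Put
\begin{equation*}
r=\|\hat u\|,\qquad \rho=r+\epsilon|G|,\qquad R=r^2+\epsilon r+\epsilon|G| .
\end{equation*}
At $t=0$, the defect computed with $v_0$ in place of $v$ is $u_0+O(\delta+\epsilon^2)$. As $\langle nK',u_0\rangle=0$, the expression for $P$ preceding Eq.~\eqref{eq:constraint} gives $v(0)=v_0+O(\delta+\epsilon^2)$. Hence $\rho(0)=O(\delta+\epsilon^2)$.

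At any time $\|u\|=O(r+|G|)$, so $\epsilon\|u\|$, $\|u\|^2$, $u_1$ and $\lambda$ are all $O(R)$. Since $\langle b_0,K'\rangle=0$, we also have $B=O(\rho)$ and $\beta=O(\epsilon\rho)=O(R)$. Equations~\eqref{eq:rules}, \eqref{eq:gauge} and \eqref{eq:coercive} now yield
\begin{equation}
\label{eq:what}
\|\hat w\|_{H^1}\le C_0r+O(R),\qquad \hat w_y-c\hat w=\hat b+O(R),\qquad D\hat w=\hat a+O(R),
\end{equation}
while Eq.~\eqref{eq:system} becomes
\begin{equation}
\label{eq:uhat}
D\hat u=\mathcal L_c\hat u+(\nu\hat b-\Gamma\hat a,0)-hm(\hat b+F\hat w)+\frac\beta\gamma n\phi_y+O(\epsilon R).
\end{equation}
The remainder in Eq.~\eqref{eq:uhat} collects terms of size $\epsilon\|u_1\|$ and $|h|\|u\|^2$, the term $(\mathcal L_c-\mathcal L_{c_0})u_1$, terms $O(\epsilon|\beta|+\epsilon|\lambda|)$ from $Du_0$, and $Du_1=O(\epsilon^2|\dot\theta|+\epsilon^2|\lambda|)$.

We control $\hat u$ by a modified energy. The $\beta$ term in Eq.~\eqref{eq:uhat} contributes little to it, because Eq.~\eqref{eq:constraint} gives $\langle n\phi_y,\hat u\rangle=-\gamma^2h\langle w_y,p\rangle-\langle n\phi_y,u_1\rangle=O(R)$. Skew-symmetry and Eqs.~\eqref{eq:key}, \eqref{eq:what} and \eqref{eq:uhat} then give
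\begin{align*}
\frac{d}{dt}\frac{r^2}2&=\frac h2r^2-\Gamma\|\hat a\|^2+\nu\langle\hat a,\hat b\rangle-h\langle\hat b+F\hat w,\hat b+\sigma\hat a\rangle+O(\epsilon R\rho),\\
\frac{d}{dt}\langle n\hat w,\hat u\rangle&=\|\hat a\|^2-\|\hat b\|^2-2\sigma\langle\hat a,\hat b\rangle+O(R\rho),\\
\frac{d}{dt}\langle F\hat w,\hat w\rangle&=2\langle F\hat w,\hat a\rangle+O(R\rho).
\end{align*}
We define
\begin{equation}
\label{eq:E}
E=\tfrac12\big[r^2+\mu\langle n\hat w,\hat u\rangle+\sigma h\langle F\hat w,\hat w\rangle\big]=\tfrac12r^2+O(\epsilon\rho^2).
\end{equation}
The time derivatives of $\mu$ and $\sigma h$ are $O(\epsilon^2)$, and $\nu-\sigma h-\sigma\mu=(G-\eta)/\gamma$. Therefore
\begin{align}
\dot E={}&-\frac\Gamma2r^2-\frac\eta2\Big[v\big(\|\hat a\|^2-\|\hat b\|^2\big)+\frac2\gamma\langle\hat a,\hat b\rangle\Big]\nonumber\\
&+G\Big[\frac v2r^2+\frac1\gamma\langle\hat a,\hat b\rangle-v\langle\hat b+F\hat w,\hat b\rangle\Big]+O(\epsilon R\rho).\label{eq:Edot}
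\end{align}
The first bracket is at most $r^2$ in modulus, since $v^2+\gamma^{-2}=1$. This is the origin of the threshold $|\eta|=\Gamma$. The second is at most $C_0r^2+O(R\rho)$ in modulus. Fix any $\omega>0$. For small $\epsilon$, Eq.~\eqref{eq:boot} bounds the remainder by $\omega\epsilon r^2/4+O(\epsilon^3G^2)$, and we arrive at
\begin{equation}
\label{eq:gronwall}
\dot E\le\big(|\eta|-\Gamma+C_0|G|+\omega\epsilon\big)E+O(\epsilon^3G^2).
\end{equation}

In case (ii) we use only $|G|+|\dot\theta|\le C_0\epsilon$, which gives $\gamma\le Ce^{C\epsilon t}$. Gronwall's inequality and Eq.~\eqref{eq:E} imply
\begin{equation}
\label{eq:bounds}
\rho\le C(\delta+\epsilon^2)\,e^{C\epsilon t},\qquad \|u\|\le C\epsilon\,e^{C\epsilon t}.
\end{equation}
If $\tau$ is small, these bounds are strictly stronger than Eq.~\eqref{eq:boot} for $t\le\tau\epsilon^{-1}\ln(1/\epsilon)$. By continuity they hold on that whole interval.

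In case (i), let $g=\gamma G$. Since $\partial_\theta g=-\gamma\mu\le-\Delta$, the function $g$ has a unique zero $\theta_\infty$, and $|\theta-\theta_\infty|\le|g|/\Delta$. Consider the maximal interval on which
\begin{equation*}
\|u\|\le\epsilon^{3/4}e^{-\Delta t/4},\qquad |\theta-\theta_\infty|\le1+|g(0)|/\Delta,
\end{equation*}
where $g(0)$ is the initial value. There $\gamma$ is bounded independently of $\epsilon$. From $\dot g=-\mu(g+\gamma\beta)$ we get $|g|\le(|g(0)|+C\epsilon^{7/4})e^{-\Delta t/4}$. This improves the assumed bound on $\theta$ and shows that $\int dt\,|G|\le C$. Equation~\eqref{eq:gronwall} with $\omega\epsilon=\Delta/4$ then gives Eq.~\eqref{eq:bounds} with $e^{-\Delta t/4}$ in place of $e^{C\epsilon t}$. This improves the assumed bound on $u$, so the interval is $[0,\infty)$. In both cases, Eq.~\eqref{eq:err2} follows from $\|w\|_{H^1}\le C_0\|u\|$ and Eq.~\eqref{eq:lambda}.

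We can now compute the correction. Let $q=\epsilon+\|u\|$, and insert $u=u_0+O(\rho)$ in Eq.~\eqref{eq:N}. We have $m\cdot u_0=0$, $\langle p+yp',p\rangle=I/2$, and $\sigma(\nu-\gamma G)+\Gamma=\gamma^2\mu$. It follows that
\begin{equation*}
\dot N=-\gamma^2B+\gamma^2I\big(\tfrac12h^2-\mu h\big)+O(q\rho).
\end{equation*}
The quantity $\hat N=N-\gamma^2hI$ is $O(\rho)$. Using $\partial_\theta(\gamma^2h)=\gamma^2(G-v\mu)$, we obtain
\begin{equation}
\label{eq:B}
B=-I\Big(1-\frac{v^2}2\Big)G^2-\frac1{\gamma^2}\frac{d\hat N}{dt}+O(q\rho).
\end{equation}
Put $\tilde\theta=\theta+\eta\hat N/(M\gamma^2)$, which differs from $\theta$ by $O(\epsilon\rho)$. Equations~\eqref{eq:exact} and \eqref{eq:B}, with $I/M=\pi^2/12+O(\epsilon)$, give
\begin{equation}
\label{eq:normal}
\frac{d\tilde\theta}{dt}=\mathcal G(\tilde\theta)+O(\epsilon q\rho),\qquad \mathcal G=G-\frac{\pi^2}{24}\eta(2-v^2)G^2 .
\end{equation}
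Equation~\eqref{eq:new} is $\dot\theta_c=\mathcal G(\theta_c)$ with $v_c=\tanh\theta_c$. Since $|\partial_\theta\mathcal G|\le C_0\epsilon$, Gronwall's inequality and Eq.~\eqref{eq:bounds} complete the proof of (ii).

For (i) we use $\partial_\theta G=-\mu-h$, which gives $\partial_\theta\mathcal G\le-\Delta+C_0|G|$. Along $\theta_c$ we have $\dot g=-\mu g\,[1+O(\epsilon^2)]$. As $g$ is monotone, $|G|\le C\epsilon e^{-\Delta t/4}$ everywhere between $\tilde\theta$ and $\theta_c$. Consequently
\begin{equation*}
|\tilde\theta-\theta_c|\le C\epsilon\rho(0)\,e^{-\Delta t}+C\epsilon^2\int_0^tdt'\,e^{-\Delta(t-t')}\rho(t'),
\end{equation*}
which proves Eq.~\eqref{eq:err1} and completes the proof of (i).

We turn to (iii). The reflection $(x,\phi)\to(-x,2\pi-\phi)$ lets us take $\eta>\Gamma$. The main step is a local obstruction to Lorentz contraction. Suppose that at some time $t_0$
\begin{equation}
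\label{eq:steep}
\int_{\mathcal I}dx\,(\phi_x-\phi_t)\ge3\quad\text{on an interval with}\quad|\mathcal I|\le1/\Lambda .
\end{equation}
We claim that $\phi$ leaves the range $[-\pi,3\pi]$ somewhere in the moving interval $\mathcal I+t-t_0$ by the time $t_0+10/\kappa$.

To see this, let $k_\pm=(\eta\pm\Gamma)/2$, so that $\Lambda=1/k_-+2\pi k_+$. Integrating over the moving interval, define $Y=\int dx\,(\phi-\pi)$ and $J=\int dx\,(\phi_x-\phi_t)-k_+Y$. Equation~\eqref{eq:sg} gives
\begin{equation}
\label{eq:J}
\dot J=k_-J+\int dx\,\big[\sin\phi+k_+k_-(\phi-\pi)\big].
\end{equation}
If the claim were false, we would have $k_+|Y|\le1$, $J(t_0)\ge2$, and $\dot J\ge k_-(J-1)$. The average of $J$ over the time $5/k_-=10/\kappa$ would then be at least $1+(e^5-1)/5>30$. However, $J=2[\phi]-\dot Y-k_+Y$, where $[\phi]\le4\pi$ is the increment of $\phi$ across the interval. The same average is therefore at most $8\pi+2/5+1<27$. This contradiction proves the claim.

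Now suppose that (iii) is false. By Eq.~\eqref{eq:H}, $\|u\|\le\kappa/\eta\le1$ on $[0,T_*]$. Then $\|\phi_y\|^2\le8+\|\phi_y\|$, so $\|\phi_y\|<4$, and Eq.~\eqref{eq:constraint} gives $\gamma|B|\le4\|u\|$. Equation~\eqref{eq:exact} implies $\dot\theta\ge\kappa[1-1/(2\gamma)]$, and hence $(1+1/\gamma)\dot\theta\ge\kappa$. Integrating, we find $\theta(t)\ge\theta(0)+\kappa t-\pi$. At $t_0=T_*-10/\kappa$ we thus have $v>0$ and $\gamma\ge4\Lambda>20$.

At this time, take an interval on which $\phi$ passes from $\pi/2$ to $3\pi/2$ and stays between these values. There $s\ge\sqrt2$, so its length $L$ in the variable $y$ obeys $\pi\ge\sqrt2L-\sqrt L$. Hence $L<4$, and its length in $x$ is less than $1/\Lambda$. On this interval,
\begin{equation*}
\int dx\,(\phi_x-\phi_t)=(1+v)\pi-\frac1\gamma\int dy\,a\ge\pi-\frac2\gamma>3 .
\end{equation*}
Equation~\eqref{eq:steep} is satisfied, so $\phi$ leaves $[-\pi,3\pi]$ at some $t\le T_*$. At that time $\phi$ rises, on some interval, from $-\pi$ to $0$ or from $2\pi$ to $3\pi$. There $\int dy\,b^2\ge-4\int d\phi\,s=16$, which contradicts $\|u\|\le1$. This proves (iii).

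These results also determine the accuracy of Eq.~\eqref{eq:old}. In the slow time $\epsilon t$, Eq.~\eqref{eq:new} is a regular $O(\epsilon^2)$ perturbation of it, and for $|\eta|<\Gamma$ both have a single, exponentially attracting fixed point in $(-1,1)$. By (i), the law of Refs.~\cite{Veenstra,DeSantis} then holds for all times with error $O(\epsilon^2)$. This order is attained at $t=1/\epsilon$ whenever $f=0$, $\eta G(v_0)\ne0$ and $\delta=o(\epsilon)$, because the new term has a fixed sign. For $\delta=O(\epsilon^2)$, Eq.~\eqref{eq:new} reduces the error to $O(\epsilon^3)$.

For $|\eta|>\Gamma$ and $f=0$, Ref.~\cite{Veenstra} noted that radiation is amplified and that Eq.~\eqref{eq:old} has a stable fixed point at $|v|=1$. Statement (iii) shows that no solution of the field equation approaches this point while remaining close to one soliton in the sense of Eq.~\eqref{eq:H}. For the data of (ii), the time at which this closeness is lost lies between two constant multiples of $\epsilon^{-1}\ln(1/\epsilon)$. We have not determined the sharp constant, and the borderline case $|\eta|=\Gamma$ is covered only on the interval in (ii).

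\begin{thebibliography}{99}

\bibitem{Veenstra} J.~Veenstra, O.~Gamayun, X.~Guo, A.~Sarvi, C.~V.~Meinersen, and C.~Coulais, Non-reciprocal topological solitons in active metamaterials, Nature \textbf{627}, 528 (2024).

\bibitem{DeSantis} D.~De~Santis, B.~Spagnolo, A.~Carollo, D.~Valenti, and C.~Guarcello, Comment on ``Non-reciprocal topological solitons in active metamaterials'', arXiv preprint (April 2024).

\bibitem{McLaughlin} D.~W.~McLaughlin and A.~C.~Scott, Perturbation analysis of fluxon dynamics, Phys. Rev. A \textbf{18}, 1652 (1978).

\bibitem{Sun} W.-R.~Sun and J.~Cuevas-Maraver, Nonreciprocity-enabled chiral stability of nonlinear waves, arXiv:2512.08092.

\bibitem{Stuart} D.~M.~A.~Stuart, Perturbation theory for kinks, Commun. Math. Phys. \textbf{149}, 433 (1992).

\bibitem{Mashkin} T.~Mashkin, Stability of the solitary manifold of the perturbed sine-Gordon equation, arXiv:1705.05713.

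\bibitem{Gallay} T.~Gallay and R.~Joly, Global stability of travelling fronts for a damped wave equation with bistable nonlinearity, arXiv:0710.0794.

\bibitem{Tricomi} F.~Tricomi, Integrazione di un'equazione differenziale presentatasi in elettrotecnica, Ann. Scuola Norm. Sup. Pisa \textbf{2}, 1 (1933).

\bibitem{Bogomolny} E.~B.~Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).

\bibitem{Olsen} O.~H.~Olsen and M.~R.~Samuelsen, Sine-Gordon $2\pi$-kink dynamics in the presence of small perturbations, Phys. Rev. B \textbf{28}, 210 (1983).

\bibitem{Haraux} A.~Haraux and E.~Zuazua, Decay estimates for some semilinear damped hyperbolic problems, Arch. Ration. Mech. Anal. \textbf{100}, 191 (1988).

\bibitem{Kowalczyk} M.~Kowalczyk, Y.~Martel, C.~Mu\~noz, and H.~Van Den Bosch, A sufficient condition for asymptotic stability of kinks in general $(1+1)$-scalar field models, Ann. PDE \textbf{7}, 10 (2021).

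\end{thebibliography}

\end{document}
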